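\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem*{thma}{Theorem A}
\newtheorem*{lma}{Lemma A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}\newcommand{\A}{\mathbf A}\newcommand{\Af}{\A_{\rm fin}}
\newcommand{\tG}{\widetilde G}\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}\newcommand{\bn}{\mathbf n}\newcommand{\bfm}{\mathbf m}
\newcommand{\bd}{\mathbf d}\newcommand{\bv}{\mathbf v}
\newcommand{\pet}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Sym}{Sym}
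\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Wd}{Wd}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ind}{Ind}

\title[Deligne's conjecture via half-integral weight]
{Deligne's conjecture for the central value of
$L(s,\mathrm{Sym}^2(g)\otimes f)$ via half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 11F37}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Cheng on the central value of
$L(s,\Sym^2(g)\otimes f)$. One argument covers all weights and all levels. It
compares the central value with a Petersson product of three holomorphic forms,
without constructing test vectors or evaluating any $p$-adic integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Chen and Cheng \cite{CC},
which is Deligne's conjecture for the central value of a degree six
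$L$-function on $\GL(3)\times\GL(2)$. Let $f\in S_{\kappa'}(\Gamma_0(N_1))$ and
$g\in S_\kappa(\Gamma_0(N_2))$ be normalized newforms. Write
\[
\kappa'=2k,\qquad w=2\kappa+\kappa'-3,\qquad \epsilon=(-1)^{k-1},\qquad i=\sqrt{-1}.
\]
The Euler product $L(s,\Sym^2(g)\otimes f)$, taken over all primes, has its
centre at $(w+1)/2=\kappa+k-1$. In terms of Shimura's periods $\Omega_f^\pm$
\cite{Sh77}, the Deligne period computed in \cite{CC} is
\[
\Omega_{f,g}=
\begin{cases}
(2\pi i)^{3-3\kappa}\,i^{1-\kappa'}\pet ff\,\Omega_f^\epsilon
&\text{if $2\kappa\le\kappa'$ (the unbalanced case)},\\
(2\pi i)^{2-\kappa-\kappa'}\pet gg^2\,\Omega_f^\epsilon
&\text{if $2\kappa>\kappa'$ (the balanced case)}.
\end{cases}
\]

\begin{thma}[Corollaries \ref{C:unbalanced} and \ref{C:balanced}]
For all levels $N_1,N_2$ and all $\sigma\in\Aut(\C)$,
\[
\left(\frac{L((w+1)/2,\Sym^2(g)\otimes f)}
{(2\pi i)^{3(w+1)/2}\,\Omega_{f,g}}\right)^{\sigma}
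=\frac{L((w+1)/2,\Sym^2(g^\sigma)\otimes f^\sigma)}
{(2\pi i)^{3(w+1)/2}\,\Omega_{f^\sigma,g^\sigma}}.
\]
\end{thma}

\begin{Remark}
For square-free levels this is \cite[Theorem A]{CC}. The proof there makes
Ichino's triple product formula \cite{Ic08} explicit by evaluating every local
integral. In the balanced case it assumes $N_1>1$, and for $N_1=1$ it refers to
\cite{Ic05,Xue,Ch18}. Chen \cite{Ch20} later extended the unbalanced case to
general levels and totally real fields under a root number condition, using
coherent cohomology and the archimedean calculation of \cite{CC}. The
conditional result \cite[Theorem B]{CC} on the symmetric cube is not treated
here.
\end{Remark}

There are also approaches through the cohomology of $\GL(n)$. Raghuram
\cite{Ra} treats the balanced case with different periods, and Chen's
cross-ratio theorem \cite{Ch22} applies under regularity conditions on the
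weights.

Our proof rests on two published period formulae, stated in
\S\ref{SS:formulae}. The first is Qiu's formula \cite{Qiu14} for the integral of
$g$ against a theta series $\theta$ and a form $h$ of weight $k+\frac12$
attached to $f$. It can be deduced from Ichino's formula by theta
correspondence, and it takes the place of that formula here. The second is
Waldspurger's formula for the Fourier coefficients of $h$. Both leave their
local integrals unevaluated, and neither involves $\Aut(\C)$. We pass from them
to Theorem A in three steps.
\begin{enumerate}
\item At the finite places any vector with non-zero period will do, provided
that the conjugate vector is used for $f^\sigma$ and $g^\sigma$. Indeed,
$\sigma$ transforms the local integrands by a measure-preserving automorphism of
the metaplectic group, and the integrals are values of rational functions.
\item At the real place we may take a Rankin--Cohen vector. The local integral
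is then a Schur orthogonality integral.
\item The global period becomes $\pet{[\theta,g]_n}{h}$ or
$\pet{[\theta,h]_n}{g}$, according to whether $h$ or $g$ has the larger weight.
This is the only difference between the two cases.
\end{enumerate}
Up to a Galois equivariant factor, the central value is therefore
\[
\pi^{3k}\pet ff\pet hh
\qquad\text{or}\qquad
\pi^{2\kappa+k-1}\pet gg^2\pet ff/\pet hh,
\]
and Waldspurger's formula eliminates $\pet hh$. Once the two formulae are
granted, Lemmas \ref{L:real} and \ref{L:padic} replace the local calculations of
\cite[\S\S2--5]{CC}. We need no quaternionic or Hilbert modular forms, no
algebraicity of twisted adjoint $L$-values, and no Galois invariance of root
numbers.

The closest earlier work is that of Xue \cite{Xue}, Pal and de Vera-Piquero
\cite{PV1,PV2}, and Agrawal \cite{Ag}. They use the same period, but compute its
local factors on explicit test vectors, which restricts the levels. The idea of
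proving that local integrals are rational instead of computing them appears, for
linear groups, in \cite{Ha,GL,Ch20}. The relation between $\pet hh$ and
$\Omega_f^\pm$ goes back to Shimura \cite{Sh81} and Kohnen--Zagier \cite{KZ}.
Our contribution is to carry the rationality argument over to the metaplectic
period and to combine it with (2) and (3).

Section \ref{S:local} contains the two local lemmas, and \S\ref{S:forms}
describes the Galois action on modular forms. In \S\ref{S:central} we apply
these to the period formulae, and in \S\ref{S:app} we deduce Theorem A. The
appendix collects the classical rationality facts that we use.

\section{Local zeta integrals}\label{S:local}

\subsection{Notation and Haar measures}
Let $G=\SL_2$, and let $\tG(\Q_v)$ and $\tG(\A)$ be the metaplectic double
covers. Write $\tG(\Af)$ for the preimage of $G(\Af)$, and
$[G]=G(\Q)\backslash G(\A)$. Put
\[
\bn(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
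\bfm(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad
\bd(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix}.
\]
We give $G(\Z_p)$ volume $1-p^{-2}$. On $G(\R)$ we use the product of
$y^{-2}du\,dy$ on the elements $\bn(u)\bfm(\sqrt y)$ with the measure of mass
$\pi$ on $\mathrm{SO}(2)$. The product over all places is the Tamagawa measure.
For a finite set $\Sigma$ of primes, $\Q_\Sigma=\prod_{p\in\Sigma}\Q_p$, with
$\mathrm{vol}(\Z_p)=1$.

\subsection{The archimedean case}
For $r\in\frac12\Z_{>0}$, let $D_r$ be the unitary representation of $\tG(\R)$
of lowest weight $r$, and $e_r$ a unit vector of that weight. Its matrix
coefficient is
\begin{equation}\label{E:coefficient}
(\bn(u)\bfm(\sqrt y)e_r,e_r)=y^{r/2}\Big(\frac{2i}{z+i}\Big)^r,\qquad z=u+iy.
\end{equation}
Let $R$ be the raising operator, which acts on forms of weight $r$ as
$2i\partial_z+r/y$, and let $\delta=-R/(4\pi)$ be the Maass--Shimura operator.
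The adjoint of $R$ satisfies $R^*R^je_r=j(r+j-1)R^{j-1}e_r$. Hence the vectors
$\delta^je_r$, which are orthogonal, have squared norms in
$\pi^{-2j}\Q_{>0}$. The same relation shows that $R^*$ kills
\begin{equation}\label{E:RC}
v_n=\sum_{j=0}^n(-1)^j\binom{r_1+n-1}{n-j}\binom{r_2+n-1}{j}\,
\delta^je_{r_1}\otimes\delta^{n-j}e_{r_2}.
\end{equation}
So $v_n$ generates a copy of $D_{r_1+r_2+2n}$, and a count of weights gives
\begin{equation}\label{E:tensor}
D_{r_1}\otimes D_{r_2}=\bigoplus_{n\ge0}D_{r_1+r_2+2n}.
\end{equation}

\begin{lm}\label{L:real}
\textup{(1)} If $r=r_1+r_2+2n>1$, then
\[
\int_{G(\R)}(xv_n,v_n)\overline{(xe_r,e_r)}\,dx\in\pi^{2-2n}\Q^\times.
\]
\textup{(2)} If $r=k+\frac12$ and $b\in\Q_{>0}$, then
\[
\int_\R(\bn(u)e_r,e_r)e^{-2\pi ibu}\,du\in\pi^k\sqrt b\,e^{-4\pi b}\,\Q^\times.
\]
\end{lm}

\begin{proof}
We have $(xv_n,v_n)=\|v_n\|^2(xe_r,e_r)$ and $\|v_n\|^2\in\pi^{-2n}\Q_{>0}$. By
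\eqref{E:coefficient}, the integral of $|(xe_r,e_r)|^2$ is $4\pi^2/(r-1)$. This
gives (1). Part (2) follows by Fourier inversion from
\[
(\bn(u)e_r,e_r)=(1-iu/2)^{-r}
=\frac{(4\pi)^r}{\Gamma(r)}\int_0^\infty b^{r-1}e^{-4\pi b}e^{2\pi ibu}\,db.
\qedhere
\]
\end{proof}

\subsection{The non-archimedean case}

\begin{lm}\label{L:padic}
Let $\Phi\colon G(\Q_\Sigma)\to\C$ be a finite sum of functions
$\prod_{p\in\Sigma}\Phi_p$, where each $\Phi_p$ is a function on $G(\Q_p)$ that
is a product of matrix coefficients of admissible representations of
$\tG(\Q_p)$. Let $\sigma\in\Aut(\C)$. If $\Phi$ and $\sigma\circ\Phi$ are both
integrable, then $\sigma(\int\Phi)=\int\sigma\circ\Phi$.
\end{lm}

\begin{proof}
Fix $p$ and a lift $m$ of $\bfm(p)$. Let $x\mapsto\pet{xv}{v^\vee}$ be a matrix
coefficient of an admissible representation $W$. A small enough principal
congruence subgroup $J$ lifts to $\tG(\Q_p)$, fixes $v$ and $v^\vee$, and has an
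Iwahori factorization $J=J^+J^0J^-$ with
\[
mJ^+m^{-1}\subset J^+,\qquad m^{-1}J^0J^-m\subset J^0J^-.
\]
If $e$ is the projector onto $W^J$, it follows that $em^je=(eme)^j$ for
$j\ge1$. As $W^J$ has finite dimension, the sequence $\pet{m^jv}{v^\vee}$
satisfies a linear recurrence. Sums and products of such sequences do too.

Put $K_p=G(\Z_p)$. For $j\ge1$, the integral of $\Phi_p$ over
$K_p\bfm(p)^jK_p$ is $(1+p^{-1})p^{2j}\mathrm{vol}(K_p)$ times the average of
$\Phi_p(\gamma\bfm(p)^j\gamma')$ over a finite set of pairs
$\gamma,\gamma'\in K_p$ independent of $j$. So these integrals have a rational
generating function. Let $C_j$ be the union of the sets
$\prod_pK_p\bfm(p)^{j_p}K_p$ with $j_p\ge0$ and $\sum_pj_p=j$. The $C_j$
partition $G(\Q_\Sigma)$, and
\[
Z_\Phi(X)=\sum_{j\ge0}X^j\int_{C_j}\Phi
\]
is a finite sum of products of the local generating functions. It is therefore
rational. By Abel's theorem it is regular at $X=1$, with value $\int\Phi$. Each
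of its coefficients is a rational linear combination of values of $\Phi$, so
applying $\sigma$ to the coefficients gives $Z_{\sigma\circ\Phi}$. Now evaluate
this identity of rational functions at $X=1$.
\end{proof}

\section{Modular forms and the Galois action}\label{S:forms}

\subsection{Notation}
For $r\in\frac12\Z_{>0}$, let $\cM_r\supset\cS_r$ be the spaces of holomorphic
modular forms and cusp forms of weight $r$ on all congruence subgroups. For
$r\notin\Z$ we use the multiplier of $\vartheta=\sum_{\ell\in\Z}q^{\ell^2}$. If
$F=\sum_{b\in\Q}c_F(b)q^b$, put $F^\sigma=\sum\sigma(c_F(b))q^b$. Petersson
products are divided by the index of the level in $\mathrm{PSL}_2(\Z)$; this
rational factor does not affect Theorem A.

The adelic lift $F\mapsto\mathbf F$ is characterized by
$\mathbf F(\bn(u)\bfm(\sqrt y))=y^{r/2}F(u+iy)$. It gives an action of
$\tG(\Af)$ on $\bigoplus_r\cM_r$ that respects products. The space $\cS_r$ is
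admissible and unitary, and
\begin{equation}\label{E:Petersson}
\int_{[G]}\mathbf F_1\overline{\mathbf F_2}=\frac3\pi\pet{F_1}{F_2}.
\end{equation}
Its irreducible submodules are the spaces of lowest weight vectors of the
irreducible cuspidal representations with real component $D_r$.

Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(u)=e^{2\pi iu}$. For
$b\in\Q^\times$, put $\psi_b(u)=\psi(bu)$ and let $\chi_b$ be the character of
$\Q(\sqrt b)$. Let $\omega$ be the Weil representation on $\mathscr S(\A)$, with
$\omega(\bn(u))\phi(\ell)=\psi(u\ell^2)\phi(\ell)$, and put
$\Theta_\phi(x)=\sum_{\ell\in\Q}\omega(x)\phi(\ell)$. The real component of
$\omega$ is $D_{1/2}\oplus D_{3/2}$. Its lowest weight vectors are
$\phi_\nu(\ell)=\ell^\nu e^{-2\pi\ell^2}$ for $\nu=0,1$, and
$\|\phi_\nu\|^2=\frac12(8\pi)^{-\nu}$. For $\phi\in\mathscr S(\Af)$, the function
$\Theta_{\phi_\nu\otimes\phi}$ is the lift of
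\[
\theta_{\nu,\phi}=\sum_{\ell\in\Q}\phi(\ell)\,\ell^\nu q^{\ell^2}\in\cM_{\nu+1/2}.
\]

\subsection{Reciprocity}
Let $t_\sigma\in\widehat\Z^\times$ be the cyclotomic character of $\sigma$, so
that $\sigma(\psi(u))=\psi(t_\sigma u)$ on $\Af$. Conjugation by $\bd(t_\sigma)$
lifts uniquely to an automorphism $x\mapsto x_\sigma$ of each $\tG(\Q_p)$, and
so of $\tG(\Af)$. It preserves Haar measures, and
$\bn(u)_\sigma=\bn(t_\sigma u)$. The next lemma is essentially Shimura's.

\begin{lm}\label{L:reciprocity}
The map $F\mapsto F^\sigma$ preserves $\cM_r$, $\cS_r$, and the forms of level
$\Gamma(N)$ for $4\mid N$. For $x\in\tG(\Af)$, $\phi\in\mathscr S(\Af)$ and
$F\in\cM_r$,
\[
\sigma\circ(\omega(x)\phi)=\omega(x_\sigma)(\sigma\circ\phi),
\qquad (xF)^\sigma=x_\sigma F^\sigma.
\]
\end{lm}

\begin{proof}
The first identity is local. It holds for $x=\bn(u)$. It holds up to a scalar
for the Weyl element, which acts by a multiple of the Fourier transform. These
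elements generate $G(\Q_p)$, so the two sides differ by a character of
$G(\Q_p)$. That group has no non-trivial character.

Let $r\in\Z$ and let $F$ have level $\Gamma(N)$. Shimura's theorem (\cite{Sh75};
see \cite{BN} for all integral weights) says that $F^\sigma$ is a form of the
same level and that $(F|\gamma)^\sigma=F^\sigma|\gamma'$ whenever
$\gamma,\gamma'\in\SL_2(\Z)$ and $\gamma'\equiv\gamma_\sigma\bmod N$. This is
the second identity for $x\in G(\widehat\Z)$. The identity is clear for
$x=\bfm(a)$ with $a\in\Q_{>0}$, and these elements together generate $G(\Af)$.

Let $r\notin\Z$. As $\vartheta$ has no zero in the upper half plane,
$F^\sigma=(F\vartheta)^\sigma/\vartheta$ is holomorphic and has the required
transformation law. Its behaviour at the cusps follows from
$(F^\sigma)^2=(F^2)^\sigma$. The second identity holds for $F\vartheta$, and it
holds for $\vartheta$ by the first identity. Dividing gives it for $F$.
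\end{proof}

\subsection{Half-integral weight}\label{SS:packets}
Let $f'$ be a newform of weight $2k$ and trivial character, generating the
representation $\tau'$. Let $\alpha_p$ be a root of $X^2-c_{f'}(p)X+p^{2k-1}$.
Define two characters of the Borel subgroup of $\tG(\Q_p)$ by
\[
(\omega(x)\phi)(0)=\lambda_p(x)\phi(0),\qquad
\mu_p(\bfm(a)\bn(u))=(p^{-k}\alpha_p)^{\mathrm{ord}_p(a)}.
\]
The Waldspurger packet $\Wd_\psi(\tau')$ consists of the irreducible cuspidal
representations of $\tG(\A)$ whose component at almost every $p$ is the
unnormalized induction $\Ind(\lambda_p\mu_p)$. We use the following facts from
\cite{Wa80,Wa91}.
\begin{itemize}
\item[(W1)] Each member occurs once in the space of cusp forms. Its real
component is $D_{k+1/2}$ or $\overline{D_{k+1/2}}$.
\item[(W2)] The members correspond to the families of signs $(\varepsilon_v)$
with product $\varepsilon(\frac12,\tau')$ such that $\varepsilon_v=1$ whenever
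$\tau'_v$ is a principal series.
\item[(W3)] $\Wd_\psi(\tau')=\Wd_{\psi_b}(\tau'\otimes\chi_b)$, and complex
conjugation carries $\Wd_\psi(\tau')$ to $\Wd_\psi(\tau'\otimes\chi_{-1})$.
\end{itemize}
We say that an irreducible submodule $V\subset\cS_{k+1/2}$ \emph{belongs to}
$f'$ if it generates a member of $\Wd_\psi(\tau')$. Put
$\bar\sigma(z)=\overline{\sigma(\bar z)}$, and note that
$t_{\bar\sigma}=t_\sigma$. We say that a form $h$ has \emph{CM coefficients} if
$h^{\bar\sigma}=h^\sigma$ for all $\sigma$. This holds for $f$ and $g$, whose
coefficients are totally real.

\begin{lm}\label{L:half}
If $V$ belongs to $f'$, then $V^\sigma$ belongs to $f'^\sigma$, and $V$ is
spanned by forms with CM coefficients. For such a form $h\ne0$ and any
$F\in\cS_{k+1/2}$,
\[
\sigma\left(\frac{\pet Fh}{\pet hh}\right)
=\frac{\pet{F^\sigma}{h^\sigma}}{\pet{h^\sigma}{h^\sigma}}.
\]
\end{lm}

\begin{proof}
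By Lemma \ref{L:reciprocity}, $V^\sigma$ is an irreducible submodule. For a
function $\Psi$ on $\tG(\Q_p)$ or its Borel subgroup, define $\Psi'$ by
$\Psi'(x_\sigma)=\sigma(\Psi(x))$. Lemma \ref{L:reciprocity} gives
$\lambda_p'=\lambda_p$, while $\mu_p'$ is the character attached to
$f'^\sigma$. Thus $\Psi\mapsto\Psi'$ is a $\sigma$-linear bijection
$\Ind(\lambda_p\mu_p)\to\Ind(\lambda_p\mu_p')$ that turns the action of $x$ into
that of $x_\sigma$. Hence $V^\sigma$ belongs to $f'^\sigma$.

The rule $(F^\sigma,h^{\bar\sigma})\mapsto\sigma(\pet Fh)$ defines a non-zero
invariant sesquilinear pairing on $\cS_{k+1/2}\times V^{\bar\sigma}$. By (W1)
and Schur's lemma it is proportional to the Petersson product. So there is
$C_\sigma\ne0$ with
\begin{equation}\label{E:Schur}
\sigma(\pet Fh)=C_\sigma\pet{F^\sigma}{h^{\bar\sigma}}
\qquad(F\in\cS_{k+1/2},\ h\in V).
\end{equation}
In particular $V^\sigma$ is not orthogonal to $V^{\bar\sigma}$, and (W1) gives
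$V^\sigma=V^{\bar\sigma}$.

For $4\mid N$, the forms of level $\Gamma(N)$ in $V$ have a unique basis whose
matrix of Fourier coefficients is in reduced echelon form. Both $\sigma$ and
$\bar\sigma$ carry it to the corresponding basis for $V^\sigma$. Its members
therefore have CM coefficients. The last assertion follows from
\eqref{E:Schur}.
\end{proof}

\subsection{Integral weight}
Let $\varPi$ be the representation of $\PGL_2(\A)$ generated by $g$. For
$a\in\Q_{>0}$, let $\varphi_a\in\varPi$ be the translate of the adelic newform
by $\bd(a)^{-1}\in\GL_2(\Af)$. Its restriction to $G(\A)$ is the lift of
$g_a(z)=a^{\kappa/2}g(az)$, and $\pet{g_a}{g_a}=\pet gg$. The vector $\varphi_a$
is fixed by $\bd(\widehat\Z^\times)$, and
$\A^\times=\Q^\times\R_{>0}\widehat\Z^\times$. So the inner product on $\varPi$
for the Tamagawa measure satisfies
\begin{equation}\label{E:GL2}
(x\varphi_a,\varphi_a)
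=\frac6\pi\int_{\widehat\Z^\times}\pet{\bd(t)x\bd(t)^{-1}g_a}{g_a}\,dt
\qquad(x\in G(\Af)).
\end{equation}
Here $dt$ has mass one, and the integral is a finite average.

\begin{lm}[cf.\ \cite{Sh76}]\label{L:integral}
For $F\in\cS_\kappa$,
\[
\sigma\left(\frac{\pet F{g_a}}{\pet gg}\right)
=\frac{\pet{F^\sigma}{g_a^\sigma}}{\pet{g^\sigma}{g^\sigma}}.
\]
\end{lm}

\begin{proof}
Rescaling $z$ reduces us to $a=1$. Averaging over the closure of
$\Gamma_0(N_2)$ in $G(\Af)$ commutes with $\sigma$ by Lemma
\ref{L:reciprocity}, so we may assume $F\in S_\kappa(\Gamma_0(N_2))$. In this
space $g^\perp$ is the sum of the images of $T_p-c_g(p)$ for $p\nmid N_2$. Hence
$\sigma$ carries $g^\perp$ to $(g^\sigma)^\perp$.
\end{proof}

\section{Central value formulae and algebraicity}\label{S:central}

\subsection{The two period formulae}\label{SS:formulae}
Let $\tau$ be generated by $f$. We write $L^\Sigma$ for an Euler product over
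the primes outside $\Sigma$, and put
\[
\mathcal L=L((w+1)/2,\Sym^2(g)\otimes f)=L^{\emptyset}(\tfrac12,\Ad\varPi\times\tau).
\]
Inner products are taken over $[G]$, $[\PGL_2]$ or $\A$, with Tamagawa measures.
For $\tilde\tau\in\Wd_\psi(\tau)$, define an invariant linear form on
$\omega\otimes\varPi\otimes\overline{\tilde\tau}$ by
\[
\cP(\phi\otimes\varphi\otimes\xi)=\int_{[G]}\Theta_\phi(x)\varphi(x)\xi(x)\,dx.
\]

\begin{thm}[{Qiu \cite[Proposition 4.1, Theorem 4.5]{Qiu14}; see also
\cite{GG} and \cite[\S6]{PV1}}]\label{T:Qiu}
\leavevmode
\begin{enumerate}
\item If $\mathcal L\ne0$ and $\tilde\tau$ has the signs
$\varepsilon_v=\varepsilon(\frac12,\varPi_v\times\varPi_v\times\tau_v)$, then
$\cP\ne0$.
\item There is an absolute constant $C_0\in\Q^\times$ with the following
property. If $\cP\ne0$, then for every vector $\bv$ and all large enough
$\Sigma$,
\[
|\cP(\bv)|^2=C_0\,\frac{L^\Sigma(\frac12,\Ad\varPi\times\tau)}
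{L^\Sigma(1,\Ad\varPi)L^\Sigma(1,\Ad\tau)}
\int_{G(\R\times\Q_\Sigma)}(x\bv,\bv)\,dx,
\]
and the integral converges absolutely.
\end{enumerate}
\end{thm}

The member $\tilde\tau$ in (1) exists by (W2). Indeed, $\varepsilon_v=1$ when
$\tau_v$ is a principal series, and $\mathcal L\ne0$ forces
$\varepsilon(\frac12,\Ad\varPi\times\tau)=1$, so that
$\prod_v\varepsilon_v=\varepsilon(\frac12,\tau)$.

\begin{thm}[{Waldspurger \cite{Wa81}; in this form \cite{Qiu19}, see also
\cite{BM,LM}}]\label{T:Wald}
Let $\xi\in\tilde\tau\in\Wd_\psi(\tau')$ and $b\in\Q^\times$. Suppose that
$W_b(\xi)=\int_{\A/\Q}\xi(\bn(u))\psi(-bu)\,du$ is non-zero. For all large
enough $\Sigma$, and all large enough compact open subgroups
$U\subset\Q_\Sigma$,
\[
|W_b(\xi)|^2=\frac{\zeta^\Sigma(2)L^\Sigma(\frac12,\tau'\otimes\chi_b)}
{2L^\Sigma(1,\Ad\tau')}\int_{\R\times U}(\bn(u)\xi,\xi)\psi(-bu)\,du.
\]
\end{thm}

\subsection{The global period}
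For the rest of this section assume $\mathcal L\ne0$. Put $\eta=1$ in the
unbalanced case $\kappa\le k$, and $\eta=-1$ in the balanced case $\kappa>k$.

If we substitute forms $F_1\in\cM_{r_1}$ and $F_2\in\cS_{r_2}$ in \eqref{E:RC}
and multiply, we get a holomorphic cusp form $[F_1,F_2]_n$, the Rankin--Cohen
bracket. Being holomorphic, it equals its constant term as a polynomial in
$1/y$. So we may replace $\delta$ by $q\,d/dq$, and the bracket commutes with
$\Aut(\C)$.

\begin{prop}\label{P:vector}
There exist a form $h$ with CM coefficients in a module belonging to
$f\otimes\chi_\eta$, a theta series $\theta=\theta_{\nu,\phi}$ with $\phi$
rational valued, and numbers $a\in\Q_{>0}$ and $n\in\Z_{\ge0}$, such that
$\pet{[\theta,F]_n}{H}\ne0$, where
\begin{align*}
(F,H)&=(g_a,h),&2n+\nu&=k-\kappa&&\text{if }\eta=1,\\
(F,H)&=(h,g_a),&2n+\nu&=\kappa-k-1&&\text{if }\eta=-1.
\end{align*}
\end{prop}

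\begin{proof}
Choose $\tilde\tau$ with $\cP\ne0$. For suitable finite components, $\cP$ gives
a non-zero invariant form on some $D_{\nu+1/2}\otimes X\otimes Y$. Here $X$ is
$D_\kappa$ or $\overline{D_\kappa}$, and $Y$ is $D_{k+1/2}$ or
$\overline{D_{k+1/2}}$.

By \eqref{E:tensor}, a non-zero invariant form on
$D_{r_1}\otimes D_{r_2}\otimes\overline{D_r}$ exists only if $r=r_1+r_2+2n$ for
some $n\ge0$, and it is then non-zero on $v_n\otimes\overline{e_r}$. The modules
$X$ and $Y$ cannot both have a lowest weight, since there would be no vector of
weight zero. They cannot both have a highest weight, since that would force
$\nu\ge\kappa+k$. Two possibilities remain.
\begin{itemize}
\item $X=D_\kappa$, $Y=\overline{D_{k+1/2}}$ and $k=\kappa+\nu+2n$. The lowest
weight vectors of $\tilde\tau$ then form a module belonging to $f$.
\item $X=\overline{D_\kappa}$, $Y=D_{k+1/2}$ and $\kappa=k+1+\nu+2n$. By (W3),
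the lowest weight vectors of $\overline{\tilde\tau}$ then form a module
belonging to $f\otimes\chi_{-1}$.
\end{itemize}

Since $\GL_2(\Af)=G(\Af)\,\bd(\Q_{>0})\,\bd(\widehat\Z^\times)$, the lowest
weight vectors of $\varPi=\overline\varPi$ are spanned by the $x\varphi_a$ with
$x\in G(\Af)$. By invariance of $\cP$ we may take the vector in $\varPi$ to be
$\varphi_a$ in the first case and $\overline{\varphi_a}$ in the second. By
linearity and Lemma \ref{L:half} we may then take $\phi$ and $h$ as stated.

Let $\bv$ be the vector obtained from $v_n\otimes\overline{e_r}$ by replacing
$e_{r_1},e_{r_2},e_r$ with the vectors attached to $\theta,F,H$. These are
$\phi_\nu\otimes\phi$ for $\theta$, $\varphi_a$ for $g_a$, and $\mathbf h$ for
$h$. By \eqref{E:Petersson},
\begin{equation}\label{E:period}
0\ne\cP(\bv)=\frac3\pi\pet{[\theta,F]_n}{H}.\qedhere
\end{equation}
\end{proof}

\subsection{Algebraicity}\label{SS:algebraicity}
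Fix these data and $\sigma\in\Aut(\C)$. If a number $X$ is formed from $f,g,h$,
let $X^{(\sigma)}$ be the number formed in the same way from
$f^\sigma,g^\sigma,h^\sigma$, with all other choices unchanged. Write $X\sim Y$
if $X,Y,X^{(\sigma)},Y^{(\sigma)}$ are non-zero and
\[
\sigma(X/Y)=X^{(\sigma)}/Y^{(\sigma)}.
\]
We take $\Sigma$ and $U$ large enough for both sets of data. Since $f,g,h$ have
CM coefficients, $X^{(\bar\sigma)}=X^{(\sigma)}$. Therefore
\begin{equation}\label{E:bar}
\bar\sigma(X)=X^{(\bar\sigma)}\quad\Longrightarrow\quad
\sigma(\overline X)=\overline{X^{(\sigma)}}.
\end{equation}
So the identities of Lemmas \ref{L:half} and \ref{L:integral} also hold for the
complex conjugates of the ratios that occur below.

\begin{prop}\label{P:central}
We have
\[
\mathcal L\sim\pi^{2k+\kappa+2n+\nu}\pet ff\pet gg\,\frac{\pet HH}{\pet FF}.
\]
\end{prop}

\begin{proof}
Put $A=\pet{[\theta,F]_n}{H}/\pet HH$. As $\theta^\sigma=\theta$, Lemma
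\ref{L:half} or Lemma \ref{L:integral} gives $A^{(\sigma)}=\sigma(A)\ne0$. By
\eqref{E:bar}, $|A|^2\sim1$. By Lemma \ref{L:half}, $h^\sigma$ lies in a module
belonging to $f^\sigma\otimes\chi_\eta$. So Theorem \ref{T:Qiu}(2) applies both
to the original data and to the conjugate data.

Let $\Phi_\theta,\Phi_F,\Phi_H$ be the functions $x\mapsto(xv,v)/(v,v)$ on
$\tG(\Af)$, where $v$ is the vector attached to $\theta$, $F$ or $H$. Put
\[
\Phi=\Phi_\theta\Phi_F\overline{\Phi_H},\qquad I=\int_{G(\Q_\Sigma)}\Phi(x)\,dx.
\]
We claim that $\sigma(\Phi(x))=\Phi^{(\sigma)}(x_\sigma)$. For the factor
attached to $\theta$ this is Lemma \ref{L:reciprocity}, since $\phi$ is rational
valued. For $h$ it follows from Lemmas \ref{L:reciprocity} and \ref{L:half}. For
$g_a$ it follows from Lemmas \ref{L:reciprocity} and \ref{L:integral} and
\eqref{E:GL2}. The complex conjugation is covered by \eqref{E:bar}. Both $\Phi$
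and $\Phi^{(\sigma)}$ are integrable on $G(\Q_\Sigma)$, and $x\mapsto x_\sigma$
preserves the measure. Lemma \ref{L:padic} therefore gives
$\sigma(I)=I^{(\sigma)}$.

The product of the squared norms of the three vectors is a rational multiple of
$\pi^{-\nu-2}\pet FF\pet HH$. By Lemma \ref{L:real}(1) and \eqref{E:period},
Theorem \ref{T:Qiu}(2) reads
\[
\pi^{-2}|A|^2\pet HH^2
=C\,\frac{L^\Sigma(\frac12,\Ad\varPi\times\tau)}
{L^\Sigma(1,\Ad\varPi)L^\Sigma(1,\Ad\tau)}\,
\pi^{-2n-\nu}\pet FF\pet HH\,I,
\]
where $C\in\Q^\times$ is the same for the conjugate data. In particular
$I\ne0$, so $I\sim1$. Parts (1) and (2) of Lemma A in the appendix finish the
proof.
\end{proof}

\begin{prop}\label{P:norm}
We have $\pet ff/\pet hh\sim i^k\sqrt\eta\;\Omega_f^{-\eta\epsilon}$.
\end{prop}

\begin{proof}
Choose $b\in\Q_{>0}$ with $c_h(b)\ne0$. Then
$W_b(\mathbf h)=c_h(b)e^{-2\pi b}$, and $|c_h(b)|^2\sim1$ by \eqref{E:bar}.
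Theorem \ref{T:Wald}, Lemma \ref{L:real}(2) and \eqref{E:Petersson} give
\[
|c_h(b)|^2=C'\pi^{k+1}\sqrt b\,\pet hh\,
\frac{L^\Sigma(\frac12,\tau\otimes\chi_{\eta b})}{L^\Sigma(1,\Ad\tau)}\,I',
\qquad I'=\int_U\Phi_h(\bn(u))\psi(-bu)\,du,
\]
where $C'\in\Q^\times$ is the same for the conjugate data. The integral $I'$ is
a finite sum with rational weights, so
\[
\sigma(I')=\int_U\Phi_{h^\sigma}(\bn(t_\sigma u))\psi(-bt_\sigma u)\,du
=I'^{(\sigma)}.
\]
As $c_h(b)\ne0$, both $I'$ and the twisted central value are non-zero. Now apply
parts (1) and (3) of Lemma A.
\end{proof}

\section{Application to Deligne's conjecture}\label{S:app}

If $\mathcal L$ and $\mathcal L^{(\sigma)}$ both vanish, Theorem A is trivial.
The statement for $(f,g,\sigma)$ is equivalent to the statement for
$(f^\sigma,g^\sigma,\sigma^{-1})$. We may therefore assume $\mathcal L\ne0$.

\begin{cor}\label{C:unbalanced}
Theorem A holds when $2\kappa\le\kappa'$.
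\end{cor}

\begin{proof}
Here $(F,H)=(g_a,h)$ and $2n+\nu=k-\kappa$. Proposition \ref{P:norm} and Lemma
A(4) give $\pet hh\sim i^{k+1}\Omega_f^\epsilon$. By Proposition
\ref{P:central},
\[
\mathcal L\sim\pi^{3k}\pet ff\pet hh
\sim(2\pi i)^{3k}\,i^{1-2k}\pet ff\,\Omega_f^\epsilon
=(2\pi i)^{3(w+1)/2}\,\Omega_{f,g}.\qedhere
\]
\end{proof}

\begin{cor}\label{C:balanced}
Theorem A holds when $2\kappa>\kappa'$.
\end{cor}

\begin{proof}
Here $(F,H)=(h,g_a)$ and $2n+\nu=\kappa-k-1$. Propositions \ref{P:central} and
\ref{P:norm} give
\[
\mathcal L\sim\pi^{2\kappa+k-1}\pet gg^2\frac{\pet ff}{\pet hh}
\sim(2\pi i)^{2\kappa+k-1}\pet gg^2\,\Omega_f^\epsilon
=(2\pi i)^{3(w+1)/2}\,\Omega_{f,g}.\qedhere
\]
\end{proof}

\section*{Appendix: Euler factors and Shimura's periods}

We record some classical facts in the notation of \S\ref{SS:algebraicity}. The
set $\Sigma$ contains the primes dividing $N_1N_2$ and, in (3), those ramified
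in $\Q(\sqrt c)$.

\begin{lma}
\leavevmode
\begin{enumerate}
\item $L^\Sigma(1,\Ad\varPi)\sim\pi^{\kappa+1}\pet gg$ and
$L^\Sigma(1,\Ad\tau)\sim\pi^{2k+1}\pet ff$.
\item $L(\frac12,\Ad\varPi_p\times\tau_p)\sim1$ for every prime $p$.
\item If $c\in\Q^\times$ and $L^\Sigma(\frac12,\tau\otimes\chi_c)\ne0$, then
$L^\Sigma(\frac12,\tau\otimes\chi_c)\sim
(2\pi i)^k\sqrt c\;\Omega_f^{-\mathrm{sgn}(c)\epsilon}$.
\item $\pet ff\sim i\,\Omega_f^+\Omega_f^-$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) By Rankin's formula, $\sum_mc_g(m)^2m^{-s-\kappa+1}$ has residue
$3(4\pi)^\kappa\pet gg/(\pi\Gamma(\kappa))$ at $s=1$. This series is
$\zeta^\Sigma(s)L^\Sigma(s,\Ad\varPi)/\zeta^\Sigma(2s)$ times its Euler factors
at $p\in\Sigma$. At $s=1$ these factors are finite, non-zero, and given by
rational functions of $c_g(p)$ over $\Q$. The same applies to $f$.

(2) Let $\rho$ and $\rho'$ be the Weil--Deligne representations attached to
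$\varPi_p$ and $\tau_p$, twisted by $|\cdot|^{1/2}$. With this twist the local
Langlands correspondence commutes with $\Aut(\C)$ \cite[\S35]{BH}. The local
components of $f^\sigma$ and $g^\sigma$ are the $\sigma$-conjugates of those of
$f$ and $g$ \cite{Wa85}. The inverse of the Euler factor is the determinant of
$1-\mathrm{Frob}_p$ on the inertia invariants in the kernel of monodromy of
$\Ad\rho\otimes\rho'$. It is therefore equivariant, and it is non-zero because
$\varPi_p$ and $\tau_p$ are tempered.

Parts (3) and (4) are \cite[Theorem 1]{Sh77}. For (3), note that the Gauss sum
of $\chi_c$ lies in $\sqrt c\,\Q^\times$, and that the omitted inverse Euler
factors are non-zero values of polynomials in $c_f(p)$ over $\Q$.
\end{proof}

\end{document}
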